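\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:atoms}}
\newtheorem*{introB}{Theorem \ref{thm:qsym}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MLQ}{\mathrm{MLQ}}
\newcommand{\NMLQ}{\mathrm{NMLQ}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\type}{\mathtt{type}}
\newcommand{\strtype}{\mathtt{strtype}}
\newcommand{\sort}{\mathtt{sort}}
\newcommand{\maj}{\mathtt{maj}}
\newcommand{\charge}{\mathtt{charge}}
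\newcommand{\eL}{e^{\leftarrow}}
\newcommand{\eLs}{e^{\leftarrow\star}}
\newcommand{\fR}{f^{\rightarrow}}
\newcommand{\eD}{e^{\downarrow}}
\newcommand{\eDs}{e^{\downarrow\star}}
\newcommand{\fU}{f^{\uparrow}}

\title{A short proof of the positive expansions of ASEP and\\
quasisymmetric Macdonald polynomials at $t=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mandelshtam, Niergarth and Singh proved that at $t=0$ the ASEP polynomials
are positive in the Demazure atoms, and the quasisymmetric Macdonald
polynomials are positive in the quasisymmetric Schur functions, with
coefficients given by the charge statistic. We give a short proof of both
formulas. Along a crystal string, the type of a multiline queue changes only
at the last step, where it is acted on by a sorting operator. The type of the
collapsed queue obeys the same rule, and a single induction shows that it
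determines the original type once the recording tableau is fixed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Setting $t=0$ in the \textbf{Macdonald polynomial} $P_\lambda(X;q,t)$
\cite{Mac88} gives the \textbf{$q$-Whittaker polynomial}. Its Schur
coefficients are computed by the $\charge$ statistic of Lascoux and
Sch\"utzenberger \cite{LS78}:
\begin{equation}\label{eq:LS}
P_\lambda(X;q,0)=\sum_{\mu\le\lambda}s_\mu(X)
\sum_{Q\in\SSYT(\mu',\lambda')}q^{\charge(Q)}.
\end{equation}
Assaf \cite{Ass18} showed that the nonsymmetric Macdonald polynomials at $t=0$
are likewise positive in the key polynomials, and Assaf and Gonz\'alez
\cite{AG21} explained this with crystals.

The polynomial $P_\lambda$ is the sum of the \textbf{ASEP polynomials}
$f_\alpha(X;q,t)$ over the rearrangements $\alpha$ of $\lambda$
\cite{CdGW15,CMW22}. Collecting the terms in which the nonzero parts of
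$\alpha$ occur in a given order produces the \textbf{quasisymmetric Macdonald
polynomials} $G_\gamma(X;q,t)$ \cite{CHMMW22}. At $q=t=0$ these two families
become the \textbf{Demazure atoms} $\cA_\alpha$ \cite{LS90,Mas09} and the
\textbf{quasisymmetric Schur functions} $\QS_\gamma$ \cite{HLMvW11}.

Mandelshtam, Niergarth and Singh \cite{MNS26} refined \eqref{eq:LS} to both
families. In their theorems, stated below, $\rho$ is the collapsing map on
multiline queues and $M_\beta$ is the queue whose $j$th column is a stack of
$\beta_j$ balls. All notation is explained in Section~\ref{sec:prelim}.

\begin{introA}
For every composition $\alpha$,
\[
f_\alpha(X;q,0)=\sum_{\beta:\,\sort(\beta)\le\sort(\alpha)}
K_{\alpha,\beta}(q)\,\cA_\beta,
\qquad
K_{\alpha,\beta}(q)=
\sum_{\substack{Q\in\SSYT(\sort(\beta)',\sort(\alpha)')\\
\type(\rho^{-1}(M_\beta,Q))=\alpha}}q^{\charge(Q)}.
\]
\end{introA}

\begin{introB}
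For every strong composition $\gamma$, with $\tau$ running over strong
compositions,
\[
G_\gamma(X;q,0)=\sum_{\tau:\,\sort(\tau)\le\sort(\gamma)}
K_{\gamma,\tau}(q)\,\QS_\tau,
\qquad
K_{\gamma,\tau}(q)=
\sum_{\substack{Q\in\SSYT(\sort(\tau)',\sort(\gamma)')\\
\strtype(\rho^{-1}(M_\tau,Q))=\gamma}}q^{\charge(Q)}.
\]
\end{introB}

The purpose of this paper is to give a much shorter proof of these theorems.
We rely on three earlier results, all of which are also used in \cite{MNS26}:
the multiline queue formulas for the polynomials, the commutation of row and
column crystal operators, and the collapsing bijection. No result of
\cite{MNS26} is assumed.

\subsection{Proof sketch}

Collapsing turns a multiline queue $M$ into a nonwrapping queue $N$ and a
tableau $Q$. As in \cite{MNS26}, the task is to show that $\type(M)$ depends
only on $\type(N)$ and $Q$. The obstacle identified there is that the queues
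$N$ of one type need not be connected by crystal operators. We never try to
connect them. Let $\pi_i$ sort the $i$th and $(i+1)$st parts of a composition
into weakly decreasing order. The proof has three steps.
\begin{enumerate}
\item As a queue is raised along an $i$-string, its type stays constant until
the last step, where $\pi_i$ acts. For the bottom row this is immediate, and
each level set of the type is a bottom row after suitable row operators are
applied.
\item Put $T_Q(\beta)=\type(\rho^{-1}(M_\beta,Q))$. The top of the $i$-string
through $M_\beta$ is $M_{\pi_i\beta}$, so $T_Q$ commutes with $\pi_i$.
\item Hence the identity $\type(M)=T_Q(\type(N))$ survives every raising
operator. It holds at the lowest weight element by definition, so it holds
everywhere.
\end{enumerate}

The rule in the first step is not new. It is essentially
\cite[Lemma~3.2]{MNS26}, and we prove it from the description of the type by
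combinatorial $R$-matrices due to Kuniba, Maruyama and Okado \cite{KMO15}. A
rule of the same shape for type $C$ queues appears in \cite{MV26}, where the
corner transfer matrix route to such rules is also pointed out. Our
contribution is the second and third steps, which show that this rule is all
that is needed.

Section~\ref{sec:prelim} collects definitions and the results we quote.
Section~\ref{sec:type} carries out the three steps, and
Section~\ref{sec:expansions} reads off the expansions.
Appendix~\ref{sec:comparison} compares the argument with the original one and
with known descriptions of keys.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compositions and sorting operators}

Fix $n\ge1$. A \textbf{composition} $\alpha$ is a sequence of $n$ nonnegative
integers. Deleting its zeros gives the \textbf{strong composition} $\alpha^+$,
and putting these parts in weakly decreasing order gives the partition
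$\sort(\alpha)$. Shorter sequences are padded with zeros when necessary. We
write $\lambda'$ for the conjugate of a partition $\lambda$, $\le$ for
dominance order, and $\SSYT(\nu,\eta)$ for the semistandard tableaux of shape
$\nu$ and content $\eta$.

For $1\le i<n$, the \textbf{sorting operator} $\pi_i$ replaces the pair
$(\alpha_i,\alpha_{i+1})$ by its maximum followed by its minimum. Let
$\alpha^{\ge k}\in\{0,1\}^n$ be the indicator vector of
$\{j:\alpha_j\ge k\}$. These vectors, for $k\geq 1$, determine $\alpha$, and
\begin{equation}\label{eq:threshold}
(\pi_i\alpha)^{\ge k}=\pi_i(\alpha^{\ge k}).
\end{equation}

\subsection{Multiline queues}

A \textbf{configuration} is a tuple $M=(B_1,\dots,B_L)$ of subsets of
$\{1,\dots,n\}$, drawn with a ball in row $r$ and column $j$ whenever
$j\in B_r$. Row $1$ is at the bottom, and empty rows may be added or removed
at the top. The \textbf{content} of $M$ is $x^M=\prod_r\prod_{j\in B_r}x_j$.
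If $|B_r|=\lambda'_r$ for all $r$, then $M$ is a \textbf{multiline queue} of
shape $\lambda$, and we write $M\in\MLQ_\lambda$.

\begin{definition}[Ferrari--Martin labels \cite{FM07}]
Treat the rows $r=L,\dots,1$ of a multiline queue in turn. Give the label $r$
to all balls of row $r$ that have no label yet. If $r>1$, go through the balls
of row $r$ by decreasing label, from left to right in case of ties. Each one
is \textbf{paired} with the first free (not yet paired) ball of row $r-1$
weakly to its right, and passes its label to that ball. If the search has to
continue from column $n$ to column $1$, the pairing \textbf{wraps}.
\end{definition}

The composition $\type(M)$ lists the labels of the bottom row, with $0$ for an
empty site. It is a rearrangement of $\lambda$. We put
$\strtype(M)=\type(M)^+$. The \textbf{major index} $\maj(M)$ is the sum of
$\ell-r+1$ over all wrapping pairings, where $\ell$ is the label and $r$ is
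the row of the upper ball. The queues with $\maj(M)=0$ are
\textbf{nonwrapping}, and those of shape $\lambda$ form the set
$\NMLQ_\lambda$.

The \textbf{straight} queue $M_\beta$ has rows $B_r=\{j:\beta_j\ge r\}$. All
its pairings are vertical, so it is nonwrapping, with type $\beta$ and content
$x^\beta$.

\subsection{The polynomials}

In the variables $X=x_1,\dots,x_n$, the formula of \cite{CMW22} at $t=0$ and
the identity $\cA_\beta=f_\beta(X;0,0)$ of \cite{CHMMW22} read
\begin{equation}\label{eq:gf}
f_\alpha(X;q,0)=\sum_{M:\,\type(M)=\alpha}q^{\maj(M)}x^M,
\qquad
\cA_\beta=\sum_{\substack{N\text{ nonwrapping}\\ \type(N)=\beta}}x^N .
\end{equation}
By definition \cite{CHMMW22,HLMvW11},
\begin{equation}\label{eq:qdef}
G_\gamma=\sum_{\alpha:\,\alpha^+=\gamma}f_\alpha,
\qquad
\QS_\tau=\sum_{\beta:\,\beta^+=\tau}\cA_\beta .
\end{equation}

\subsection{Crystal operators and collapsing}

The \textbf{row word} of a configuration lists the column indices of its
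balls, taking the rows from the top down and each row from right to left. The
\textbf{column word} lists the row indices, taking the columns from left to
right and each column from the top down.

Given $i$, read each letter $i+1$ of a word as ``('' and each letter $i$ as
``)'', and \textbf{match} brackets as usual. The unmatched letters form a
subword $i^a(i+1)^b$. Raising changes the leftmost unmatched $i+1$ to $i$, and
lowering changes the rightmost unmatched $i$ to $i+1$. Neither affects the
matched pairs, so each undoes the other.

On the row word, raising and lowering define the \textbf{column operators}
$\eL_i$ and $\fR_i$, which move a ball between columns $i$ and $i+1$. On the
column word they define the \textbf{row operators} $\eD_r$ and $\fU_r$, which
move a ball between rows $r$ and $r+1$. An operator returns $0$ if it has no
letter to change, and it sends $0$ to $0$. A star means that an operator is
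applied as often as possible without reaching $0$. Thus
$\eLs_iM=(\eL_i)^{\varepsilon_i(M)}M$, where $\varepsilon_i(M)$ is the number
of unmatched letters $i+1$ in the row word.

\begin{theorem}[\cite{vL06}; see also \cite{MV24}]\label{thm:commute}
Every row operator commutes with every column operator. A nonzero application
of an operator of one kind does not change the number of times that an
operator of the other kind can be applied.
\end{theorem}

For $M\in\MLQ_\lambda$ with $L$ rows, put $M^{(1)}=M$ and
$M^{(r+1)}=\eDs_1\eDs_2\cdots\eDs_r\,M^{(r)}$. Let $\rho_N(M)=M^{(L)}$. Let
$\rho_Q(M)$ be the tableau in which, for each $r$, the entries at most $r$
fill the shape given by the sizes of the bottom $r$ rows of $M^{(r)}$. The
\textbf{collapsing map} is $\rho=(\rho_N,\rho_Q)$.

\begin{theorem}[{\cite[Section~4]{MV24}}]\label{thm:collapse}
Collapsing is a bijection
\[
\rho:\MLQ_\lambda\longrightarrow
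\bigsqcup_{\mu\le\lambda}\NMLQ_\mu\times\SSYT(\mu',\lambda'),
\]
and it satisfies $x^M=x^{\rho_N(M)}$ and $\maj(M)=\charge(\rho_Q(M))$.
\end{theorem}

This is the only property of $\charge$ that we use. By
Theorem~\ref{thm:commute}, a column operator $g$ commutes with every step of
the collapsing, and it does not change row sizes. So $gM\ne0$ if and only if
$g\rho_N(M)\ne0$, and in that case
\begin{equation}\label{eq:equivariant}
\rho(gM)=\bigl(g\rho_N(M),\,\rho_Q(M)\bigr).
\end{equation}

\section{Type along crystal strings}\label{sec:type}

\subsection{The string rule}

For a configuration $M$, let $b(M)\in\{0,1\}^n$ be the indicator vector of its
bottom row. The first lemma expresses the type through bottom rows. It is the
observation of \cite{KMO15} (see also \cite{AGS20}) in the language of row
operators, and we include a proof.

\begin{lemma}\label{lem:lift}
For $1\le k\le\lambda_1$, let
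$S_k=(\fU_1)^{\lambda'_1-\lambda'_k}\cdots
(\fU_{k-1})^{\lambda'_{k-1}-\lambda'_k}$, with $S_1$ the identity. Then every
$M\in\MLQ_\lambda$ satisfies $S_kM\neq0$ and $\type(M)^{\ge k}=b(S_kM)$.
\end{lemma}

\begin{proof}
For $r\le k$, let $C_r\subseteq B_r$ be the set of balls of row $r$ with label
at least $k$. Then $C_k=B_k$. For $r<k$, the balls of $C_{r+1}$ are the first
in their row to be paired, and their partners form $C_r$. In particular
$|C_r|=\lambda'_k$.

The set of partners does not depend on the order in which $C_{r+1}$ is paired.
Indeed, consider two balls that are consecutive in this order. If they aim at
different free balls, each gets its own. If they aim at the same one, they
take it and the next free ball. In both cases, exchanging them leaves the same
balls taken.

Now form the brackets for the column word of $C_{r+1}$ placed above $B_r$.
Pair the matched upper balls first, innermost brackets first, so that each
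takes the ball it is matched with. What remains is a string of $p$ lower balls
followed by $s$ upper balls, with $p-s=\lambda'_r-\lambda'_k\ge0$. These upper
balls wrap and take the first $s$ lower ones. So $B_r\setminus C_r$ consists
of the last $\lambda'_r-\lambda'_k$ unmatched lower balls, which are exactly
the balls lifted by $(\fU_r)^{\lambda'_r-\lambda'_k}$.

Therefore the factors of $S_k$, applied for $r=k-1,\dots,1$, successively turn
row $r$ into $C_r$ without touching the rows below it. At the end the bottom
row is $C_1$.
\end{proof}

\begin{definition}
A map $\phi$ from configurations to compositions obeys the \textbf{string
rule} if, for all $M$ in its domain and all $1\le i<n$,
\[
\phi\bigl((\eL_i)^mM\bigr)=\phi(M)\quad\text{for }0\le m<\varepsilon_i(M),
\qquad\text{and}\qquad
\phi(\eLs_iM)=\pi_i\,\phi(M).
\]
The second condition is required also when $\varepsilon_i(M)=0$.
\end{definition}

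\begin{prop}\label{prop:string}
The map $\type$ obeys the string rule on $\MLQ_\lambda$.
\end{prop}

\begin{proof}
We first check the rule for $b$, on any configuration. Suppose that the bottom
row contains $i+1$ but not $i$. This $i+1$ is the last bracket of the row
word, so it is the rightmost unmatched $i+1$. It therefore moves at the last
possible application of $\eL_i$, and the move changes $b(M)$ to $\pi_ib(M)$.
In all other cases $\pi_ib(M)=b(M)$. The bottom row then has either no $i+1$,
or an $i+1$ matched with the adjacent $i$, so no power of $\eL_i$ changes it.

By Theorem~\ref{thm:commute}, $S_k$ commutes with $\eL_i$ and preserves
$\varepsilon_i$ on $\MLQ_\lambda$. Hence
$M\mapsto b(S_kM)=\type(M)^{\ge k}$ obeys the string rule for every
$1\le k\le\lambda_1$. By \eqref{eq:threshold}, so does $\type$.
\end{proof}

\subsection{Recovering the type from the collapse}

Our induction starts from the following standard fact.

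\begin{lemma}\label{lem:lowest}
If $N$ is nonwrapping and $\fR_iN=0$ for all $i$, then $N$ is straight.
\end{lemma}

\begin{proof}
Write $N=(B_1,\dots,B_L)$ and $B_{L+1}=\emptyset$. We show by descending
induction on $r$ that $B_r$ is right-justified and contains all higher rows.
The balls of the right-justified row $B_{r+1}$ have distinct partners weakly
to their right, so $B_{r+1}\subseteq B_r$. If $i\in B_r$ and $i<n$, then this
letter $i$ is matched with an earlier $i+1$ in the row word. That letter comes
from row $r$ or a higher row, so $i+1\in B_r$. Thus the rows are nested, which
means that $N$ is straight.
\end{proof}

For $Q\in\SSYT(\mu',\lambda')$ and a composition $\beta$ with
$\sort(\beta)=\mu$, define
\[
T_Q(\beta)=\type\bigl(\rho^{-1}(M_\beta,Q)\bigr).
\]

\begin{theorem}\label{thm:key}
Let $Q\in\SSYT(\mu',\lambda')$. Then
\begin{enumerate}
\item[(i)] $T_Q(\pi_i\beta)=\pi_iT_Q(\beta)$ for all $i$ and all $\beta$ with
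$\sort(\beta)=\mu$;
\item[(ii)] $\type(\rho^{-1}(N,Q))=T_Q(\type(N))$ for all $N\in\NMLQ_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\phi(N)=\type(\rho^{-1}(N,Q))$, so that $T_Q(\beta)=\phi(M_\beta)$. By
\eqref{eq:equivariant}, the column operators preserve $\NMLQ_\mu\cup\{0\}$,
and $N\mapsto\rho^{-1}(N,Q)$ commutes with them and preserves each
$\varepsilon_i$. By Proposition~\ref{prop:string}, both $\type$ and $\phi$
obey the string rule on $\NMLQ_\mu$.

(i) In the row word of $M_\beta$, the unmatched letters $i$ or $i+1$ are the
balls by which the taller of these two columns exceeds the other. Hence
$\eLs_iM_\beta=M_{\pi_i\beta}$, and the string rule for $\phi$ gives (i).

(ii) We use descending induction on the sum of the column indices of the balls
of $N$. If every $\fR_i$ kills $N$, then $N$ is straight by
Lemma~\ref{lem:lowest}, and (ii) is the definition of $T_Q$. Otherwise choose
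$i$ with $N'=\fR_iN\ne0$. Then $N=\eL_iN'$, and (ii) holds for $N'$.

If $\varepsilon_i(N')>1$, the string rule gives $\phi(N)=\phi(N')$ and
$\type(N)=\type(N')$, and we are done. If $\varepsilon_i(N')=1$, the string
rule and (i) give
\[
\phi(N)=\pi_i\phi(N')=\pi_iT_Q(\type(N'))
=T_Q(\pi_i\type(N'))=T_Q(\type(N)).\qedhere
\]
\end{proof}

\section{The nonsymmetric and quasisymmetric expansions}\label{sec:expansions}

\begin{theorem}\label{thm:atoms}
For every composition $\alpha$,
\[
f_\alpha(X;q,0)=\sum_{\beta:\,\sort(\beta)\le\sort(\alpha)}
K_{\alpha,\beta}(q)\,\cA_\beta,
\qquad
K_{\alpha,\beta}(q)=
\sum_{\substack{Q\in\SSYT(\sort(\beta)',\sort(\alpha)')\\
\type(\rho^{-1}(M_\beta,Q))=\alpha}}q^{\charge(Q)}.
\]
\end{theorem}

\begin{proof}
Let $\lambda=\sort(\alpha)$. Apply Theorem~\ref{thm:collapse} to the first sum
in \eqref{eq:gf}. By Theorem~\ref{thm:key}(ii), a pair $(N,Q)$ comes from a
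queue of type $\alpha$ exactly when $T_Q(\type(N))=\alpha$. Grouping the
queues $N$ by their type $\beta$, we get
\[
f_\alpha(X;q,0)=\sum_{\mu\le\lambda}\ \sum_{Q\in\SSYT(\mu',\lambda')}
q^{\charge(Q)}
\sum_{\substack{\beta:\,\sort(\beta)=\mu\\ T_Q(\beta)=\alpha}}\
\sum_{\substack{N\in\NMLQ_\mu\\ \type(N)=\beta}}x^N .
\]
The innermost sum is $\cA_\beta$.
\end{proof}

\begin{theorem}\label{thm:qsym}
For every strong composition $\gamma$, with $\tau$ running over strong
compositions,
\[
G_\gamma(X;q,0)=\sum_{\tau:\,\sort(\tau)\le\sort(\gamma)}
K_{\gamma,\tau}(q)\,\QS_\tau,
\qquad
K_{\gamma,\tau}(q)=
\sum_{\substack{Q\in\SSYT(\sort(\tau)',\sort(\gamma)')\\
\strtype(\rho^{-1}(M_\tau,Q))=\gamma}}q^{\charge(Q)}.
\]
\end{theorem}

\begin{proof}
Appending empty columns affects neither labels nor collapsing, so
$K_{\gamma,\tau}(q)$ does not depend on $n$. It is therefore enough to prove
the identity in $n$ variables for every $n\ge\sum_j\gamma_j$.

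Suppose that $\beta_i=0$ with $i<n$. The queue $\rho^{-1}(M_\beta,Q)$ has
content $x^\beta$, so its $i$th column is empty and $T_Q(\beta)_i=0$. Thus
$\pi_i$ acts on both $\beta$ and $T_Q(\beta)$ by moving a zero one place to
the right. By Theorem~\ref{thm:key}(i), $T_Q(\pi_i\beta)^+=T_Q(\beta)^+$.
Such moves take $\beta$ to $\tau=\beta^+$ followed by zeros, so
\[
T_Q(\beta)^+=\strtype(\rho^{-1}(M_\tau,Q)).
\]
It follows that
$\sum_{\alpha:\,\alpha^+=\gamma}K_{\alpha,\beta}(q)=K_{\gamma,\beta^+}(q)$.
Now sum Theorem~\ref{thm:atoms} over all $\alpha$ with $\alpha^+=\gamma$, and
use \eqref{eq:qdef}.
\end{proof}

\begin{remark}
Every rearrangement of $\mu$ is obtained from the weakly increasing one,
$\delta$, by sorting operators. By Theorem~\ref{thm:key}(i), the single value
$T_Q(\delta)$ determines $T_Q$. So one inverse collapsing per tableau yields
the coefficients $K_{\alpha,\beta}(q)$ for all $\alpha$ and $\beta$ at once.
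\end{remark}

\begin{example}
Take $\lambda=(3,1)$ and $n=3$. Four tableaux contribute. We list their rows
from the bottom up.
\[
\begin{array}{c|c|c|c|c}
Q&\charge(Q)&\delta&\rho^{-1}(M_\delta,Q)&T_Q(\delta)\\\hline
11/2/3&0&013&(\{2,3\},\{3\},\{3\})&013\\
11/23&1&022&(\{2,3\},\{2\},\{3\})&031\\
113/2&1&112&(\{1,3\},\{2\},\{3\})&103\\
112/3&2&112&(\{1,2\},\{3\},\{3\})&310
\end{array}
\]
In the third line, applying $\pi_2$ and then $\pi_1$ gives $T_Q(121)=130$ and
$T_Q(211)=310$. In the last line $T_Q$ is constant, since every $\pi_i$ fixes
$310$. Treating the first two lines in the same way, we find
\[
f_{310}(X;q,0)=\cA_{310}+q\,(\cA_{220}+\cA_{211})
+q^2(\cA_{112}+\cA_{121}+\cA_{211}).
\]
\end{example}

\begin{remark}
In \cite{MNS26}, atom positivity of all permuted basement Macdonald
polynomials at $t=0$ is deduced from Theorem~\ref{thm:atoms} and a separate
straightening rule. That deduction is unchanged, and we do not repeat it.
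\end{remark}

\appendix
\section{Comparison to earlier arguments}\label{sec:comparison}

The proof in \cite[Sections~3--4]{MNS26} first finds out when a column
operator changes the type, by following the labels through an ``active
region''. It then compares cylindrical and ordinary matchings, studies the
collapse of one row at a time, and shows that collapsing preserves the
coinversions of the type. Finally it inducts on the number of rows, tracking
the largest label along a path that descends to the lowest weight element and
returns to a straight queue. Here Lemma~\ref{lem:lift} and
Proposition~\ref{prop:string} replace the first part, and the induction in
Theorem~\ref{thm:key} replaces the rest. In particular, we never examine what
a collapsing step does to the labels. The use of straight queues as
representatives, of the lowest weight element as a base point, and of empty
columns for the quasisymmetric case all come from \cite{MNS26}.

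On nonwrapping queues, the string rule is a form of the familiar behavior of
the Lascoux--Sch\"utzenberger key \cite{LS90}, or of the initial direction of
a Lakshmibai--Seshadri path \cite{Lit94}. Hersh and Lenart \cite{HL17} showed
that local rules of this sort determine the key from the crystal graph.
Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG21} compute keys by products
in the $0$-Hecke monoid, and Jacon and Lecouvey \cite{JL20} compute them with
$R$-matrices. Kouno's decomposition of tensor products of Demazure crystals
\cite{Kou20} is a related result. Theorem~\ref{thm:key} is in the same spirit,
since its proof shows that any map on $\NMLQ_\mu$ obeying the string rule
factors through $\type$. None of these results is used above.

\end{document}
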